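\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title[Complete systems for the four radii]{Complete systems of inequalities for the inradius, width, diameter, and circumradius in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint range of the inradius $r$, width $w$, diameter $D$, and circumradius $R$ of convex bodies in $\R^n$, $n\ge3$, outside an explicit set of relative volume $O(n^{-3/2})$. For $r\ge R/\sqrt n$ (with a slightly larger constant if $n$ is even), classical linear inequalities form a complete system. Without any restriction, they are complete up to passing to parallel bodies at a distance of order $R/n$, and this order is optimal. In Hilbert space we obtain a complete system for all bodies. The main tool is a higher-dimensional version of the Yamanouti sets.
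\end{abstract}
\maketitle

\section{Introduction}

A \emph{convex body} is a non-empty compact convex subset $K$ of $\R^n$. We write $r(K)$, $R(K)$, and $D(K)$ for its \emph{inradius}, \emph{circumradius}, and \emph{diameter}, and $w(K)$ for its \emph{width}, the least distance between two parallel supporting hyperplanes. For $m\ge1$ let
\[
j_m:=\sqrt{\frac{m}{2(m+1)}},\qquad
(s_m,\sigma_m):=\begin{cases}\bigl(2\sqrt m,\ \frac1{\sqrt m}\bigr),& m\text{ odd},\\[1mm]
\bigl(\frac{2(m+1)}{\sqrt{m+2}},\ \frac{\sqrt{m+1}}{m}\bigr),& m\text{ even}.\end{cases}
\]
The four radii of every convex body in $\R^n$ satisfy
\begin{equation}\label{eq:lin}
0\le 2r\le w\le r+R\le D\le 2R,\qquad R\le j_nD,
\end{equation}
\begin{equation}\label{eq:st}
w\le s_nr .
\end{equation}
The last two inequalities are due to Jung \cite{Jung} and Steinhagen \cite{Steinhagen}. The others are elementary. We call a quadruple $(r,w,D,R)$ with $R>0$ \emph{$n$-admissible} if it satisfies \eqref{eq:lin} and \eqref{eq:st}, and \emph{realized in $\R^n$} if it consists of the radii of a convex body in $\R^n$.

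We want to know which quadruples are realized. A list of inequalities that answers this question is called a \emph{complete system}. Our first result gives one in every dimension $n\ge3$, for all bodies whose inradius is not too small.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $R>0$, and $r\ge\sigma_nR$. Then $(r,w,D,R)$ is realized in $\R^n$ if and only if \eqref{eq:lin} holds. If $n$ is odd, the constant $\sigma_n$ is best possible: every $r\in[0,\sigma_nR)$ occurs in an $n$-admissible quadruple with circumradius $R$ that is not realized in $\R^n$.
\end{theorem}

The second result makes no restriction on the inradius. It measures how far the classical inequalities are from being complete.

\begin{theorem}\label{thm:parallel}
Let $n\ge4$. If $(r,w,D,R)$ is $n$-admissible and $\varepsilon\ge R/(n-3)$, then
\begin{equation}\label{eq:par}
(r+\varepsilon,\ w+2\varepsilon,\ D+2\varepsilon,\ R+\varepsilon)
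\end{equation}
is realized in $\R^n$. On the other hand, there is an $n$-admissible quadruple for which \eqref{eq:par} is not realized for any $\varepsilon\in[0,R/(200n)]$.
\end{theorem}

For a geometric reading, map each body with $R>0$ to $\bigl(\frac rR,\frac w{2R},\frac D{2R}\bigr)$. The image $\mathcal D_n\subset[0,1]^3$ is the \emph{$(r,w,D,R)$-Blaschke--Santal\'o diagram}, and the $n$-admissible quadruples give a polytope $\mathcal P_n\supset\mathcal D_n$. Theorem \ref{thm:parallel} says that $\mathcal D_n$ contains the copy of $\mathcal P_n$ shrunk by the factor $1-\frac1{n-2}$ towards $(1,1,1)$, the image of the ball. It follows from an exact description of most of the diagram.

\begin{theorem}\label{thm:regions}
Let $n\ge3$. An $n$-admissible quadruple is realized in $\R^n$ under each of the following conditions.
\begin{enumerate}[i)]
\item $w\ge2\sigma_{n-1}R$ and $w\le s_{n-1}r$.
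\item It is $(n-2)$-admissible and $R\le(n-2)r$.
\item $w+R\le D+r$, and $R\le j_kD$, $w\le s_lr$ for some $k,l\ge1$ with $k+l\le n$.
\end{enumerate}
The part of $\mathcal P_n$ not covered by these conditions has volume $O(n^{-3/2})$.
\end{theorem}

In infinite dimension no exceptional part remains.

\begin{theorem}\label{thm:hilbert}
The inequalities $0\le2r\le w\le r+R\le D\le2R$ and $\sqrt2R\le D$ form a complete system for the non-empty bounded closed convex subsets of $\ell_2$.
\end{theorem}

We do not obtain a complete system for \emph{all} bodies in $\R^n$. In the exceptional part further inequalities are needed. One example is the nonlinear inequality of \cite{BGR} in $\R^3$, and another is Theorem \ref{thm:newineq} below.

The study of complete systems began with Blaschke \cite{Blaschke} and was carried over to planar sets by Santal\'o \cite{Santalo}, who settled the triple $(r,D,R)$. The other three planar triples of radii were completed in \cite{HC,HCSG}, and the planar quadruple in \cite{BG}. In higher dimensions, centrally symmetric bodies are treated in \cite{HCPSS}. Without symmetry, the closest earlier work is that of Brandenberg, Gonz\'alez Merino, and Runge, who solved the $(r,D,R)$ problem in $\R^3$ \cite{BGR} and studied it in normed spaces \cite{BGR2}. We know of no earlier result of this kind for all four radii of general bodies in a dimension $n\ge3$.

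The main difficulty is to construct bodies that are as wide as $w\le r+R$ and Steinhagen's inequality allow, and at the same time extremal in Jung's inequality. In the plane these are the Yamanouti sets, which lie between a regular triangle and the Reuleaux triangle (see \cite{BG,HC}). We show that such bodies exist in every dimension.

\begin{theorem}\label{thm:yam}
For every $r\in[\frac1n,1]$ there is a convex body in $\R^n$ with inradius $r$, circumradius $1$, diameter $\max\{1/j_n,1+r\}$, and width $\min\{1+r,s_nr\}$.
\end{theorem}

The construction starts from the body of constant width of Arman, Bondarenko, Nazarov, Prymak, and Radchenko \cite{ABNPR}. Projecting this body along the main diagonal is an idea of \cite{ABPR}. The new step is to show that the projection keeps long chords in all directions when it is cut by a simplex.

The optimality in Theorem \ref{thm:parallel} rests on a new inequality between all four radii. It shows that a very thin body cannot be nearly extremal for both Jung's and Steinhagen's inequality.

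\begin{theorem}\label{thm:newineq}
For every convex body in $\R^n$ with $R>0$ and every $\theta\in(0,1)$,
\[
\Bigl(1-\frac{nr}{\theta R}\Bigr)w\le r\sqrt{2\pi\Bigl(n-\frac{2(1-\theta)^2R^2}{D^2-2R^2}\Bigr)} .
\]
\end{theorem}

Section \ref{sec:tech} contains the preliminaries, and Section \ref{sec:yam} the construction behind Theorem \ref{thm:yam}. The remaining theorems are proved in Section \ref{sec:proof}, where we also treat the triples $(r,w,R)$ and $(r,w,D)$. One computation is deferred to the Appendix.

\section{Technical results and definitions}\label{sec:tech}

We write $|\cdot|$ for the Euclidean norm, $\B$ for the unit ball, and $h_K$ for the support function of $K$. The radii are monotone under inclusion, and passing from $K$ to $K+\varepsilon\B$ changes them as in \eqref{eq:par}. A convex set that contains a segment of length $\omega$ parallel to every direction has width at least $\omega$.

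The following facts are immediate from the definitions. The sequences $(j_m)$ and $(s_m)$ increase, $(\sigma_m)$ decreases, and
\begin{equation}\label{eq:const}
2\sqrt m\le s_m\le m+1,\qquad \sigma_m\ge \frac1{\sqrt m},\qquad s_m\le2m\sigma_m .
\end{equation}

We use the standard optimality conditions for the circumball and the inball (see \cite{BF,BK}).

\begin{proposition}\label{prop:opt}
Let $K\subset\B$ be a convex body with $R(K)=1$ and $r(K)>0$.
\begin{enumerate}[i)]
\item There are unit vectors $a_j\in K$ and weights $\mu_j>0$ with $\sum\mu_j=1$ and $\sum\mu_ja_j=0$.
\item There are unit vectors $u_i$ and weights $\lambda_i>0$ with $\sum\lambda_i=1$, $\sum\lambda_iu_i=0$, and $\sum\lambda_ih_K(u_i)=r(K)$.
\end{enumerate}
\end{proposition}

We also need the Poincar\'e--Miranda theorem \cite{Kulpa} in two variables.

\begin{proposition}\label{prop:PM}
Let $F,G\colon[0,1]^2\to\R$ be continuous, with $F(0,\tau)\le0\le F(1,\tau)$ and $G(\lambda,0)\le0\le G(\lambda,1)$ for all $\lambda,\tau$. Then $F$ and $G$ have a common zero.
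\end{proposition}

For $1\le l\le n$ fix an $l$-dimensional subspace $H\subset\R^n$ and unit vectors $t_0,\dots,t_l\in H$ with $\ip{t_i}{t_k}=-1/l$ for $i\ne k$. Define
\[
T_l:=\conv\{t_0,\dots,t_l\},\qquad S_l(r):=\{x\in\R^n:\ip x{t_i}\ge-r\text{ for all }i\}.
\]
The regular simplex $T_l$ has circumradius $1$ and diameter $1/j_l$. The set $S_l(r)$ contains $r\B$ and $H^\perp$, and it contains $T_l$ if $r\ge1/l$. Since $\sum t_i=0$, its inradius is $r$.

In coordinates, $H$ is the hyperplane $\sum_{i=0}^lx_i=0$ of $\R^{l+1}$, and
\begin{equation}\label{eq:coord}
\ip x{t_i}=x_i/\rho\quad\text{for }x\in H,\qquad\text{where }\rho:=\sqrt{l/(l+1)} .
\end{equation}

The next lemma provides directions in which $T_l$ is thin.

\begin{lemma}\label{lem:dir}
There is a unit vector $e\in H$ with $|\ip e{t_i}|\le\sigma_l$ for all $i$. If $l\ge3$, one can choose $e$ together with unit vectors $y,y'\in H$ such that
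\begin{enumerate}[i)]
\item $|\ip y{t_i}|\le\sigma_l$ for all $i$, and $|\ip ye|\le\sigma_l$;
\item $\ip{y'}{t_i}\ge-\frac1{l-1}$ for all $i$, $|y'-t_0|=1/j_{l-1}$, and $|\ip{y'}e|\le\sigma_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu:=\lceil l/2\rceil$, so that $\sigma_l^2=1/(2\mu\rho^2)$. Let $\sqrt{2\mu}\,e$ consist of a block of $\mu$ entries $1$, a block of $\mu$ entries $-1$, and one entry $0$ if $l$ is even. The first claim follows from \eqref{eq:coord}. From now on let $l\ge3$, so $\mu\ge2$.

i) Let $\sqrt{2\mu}\,y$ have $\lfloor\mu/2\rfloor$ entries $1$ in the first block, $\lceil\mu/2\rceil$ entries $1$ in the second block, entries $-1$ in the rest of both blocks, and $0$ elsewhere. Then $|\ip y{t_i}|\le\sigma_l$ and $|\ip ye|\le1/\mu\le1/\sqrt{2\mu}\le\sigma_l$.

ii) For $\eta\ge0$ consider the unit vector $\kappa(t_1+\eta(t_1-t_0))$, where $0<\kappa\le1$ is the normalizing factor. Its product with $t_0$ is $-1/l$ for $\eta=0$ and tends to $-1/(2j_l)<-1/2$ as $\eta\to\infty$. So we can choose $\eta$ such that this product is $-1/(l-1)$, and we call the resulting vector $y'$. Then $|y'-t_0|^2=2+\frac2{l-1}=1/j_{l-1}^2$. Moreover, $\ip{y'}{t_1}>0$ and $\ip{y'}{t_i}=-\kappa/l$ for $i\ge2$. Finally, $\ip e{t_0}=\ip e{t_1}$ gives $\ip{y'}e=\kappa\ip{t_1}e$.
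\end{proof}

\section{Yamanouti bodies in arbitrary dimension}\label{sec:yam}

For $v$ in $\R^d$ or $\ell_2$, let $v=v_+-v_-$ be the coordinatewise decomposition into positive and negative parts. Put
\[
M:=\{v:\ |v_+|^2+(1+|v_-|)^2\le2\}.
\]
Up to scaling, $M$ is the body of \cite{ABNPR}. The following lemma is essentially taken from there. We include the short proof.

\begin{lemma}\label{lem:M}
\begin{enumerate}[i)]
\item $D(M)\le\sqrt2$, and $|v_+|+|v_-|\le1$ for all $v\in M$.
\item Let $0<\omega\le\sqrt2$, let $z$ be a unit vector with $p:=|z_+|\ge|z_-|$, and let $\alpha:=\min\{\omega,1/p\}$. Then $\alpha z_+$ and $\alpha z_+-\omega z$ belong to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The second claim follows from the Cauchy--Schwarz inequality. For $v,v'\in M$ put $a=|v_+|$, $b=|v_-|$, $a'=|v'_+|$, $b'=|v'_-|$. The vector $v-v'$ is the difference of the non-negative vectors $v_++v'_-$ and $v_-+v'_+$. Using $a^2+b^2\le1-2b$, its analogue for $v'$, and $a,a'\le1$, we get
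\[
|v-v'|^2\le(a+b')^2+(b+a')^2\le2-2b(1-a')-2b'(1-a)\le2 .
\]

ii) Every non-negative vector of norm at most $1$ lies in $M$. This covers $\alpha z_+$. If $\alpha=\omega$, it also covers the second point, which is then $\omega z_-$. Otherwise the second point $v'=\omega z_--(\omega-\alpha)z_+$ satisfies $|v'_+|=\omega|z_-|$ and $1+|v'_-|=\omega p$. The squares of these numbers add up to $\omega^2\le2$.
\end{proof}

For the main theorems we need Theorem \ref{thm:yam} in a form where the simplex may have lower dimension.

\begin{proposition}\label{prop:X}
Let $1\le l\le n$ and $r\in[\frac1l,1]$. There is a convex body $X_l(r)\subset\R^n$ with
\[
T_l\cup r\B\subset X_l(r)\subset S_l(r)\cap\B,
\]
\[
D(X_l(r))=\max\{1/j_l,1+r\},\qquad w(X_l(r))\ge\min\{1+r,s_lr\}.
\]
\end{proposition}

\begin{proof}
The first inclusion already forces $D\ge\max\{1/j_l,1+r\}$, so for the diameter only the upper bound needs proof. Put $r_0:=1/j_l-1\in[\frac1l,1]$ and assume first that $r\le r_0$.

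\emph{Step 1: The projection.} Let $N:=l+1$ and $\rho:=\sqrt{l/N}$. We identify $\R^n$ with the subspace
\[
E:=\Bigl\{(x,\xi,-\xi)\in\R^N\times\R^{n-l}\times\R^{n-l}:\ \sum_{i=0}^lx_i=0\Bigr\},
\]
and $H$ with its part where $\xi=0$. The orthogonal projection onto $E$ is
\[
P(x,\xi,\zeta)=\Bigl(x-\bar x\mathbf 1,\ \frac{\xi-\zeta}2,\ \frac{\zeta-\xi}2\Bigr),\qquad \bar x:=\frac1N\sum_{i=0}^lx_i .
\]
For non-negative $x,\xi,\zeta$ we have $|x-\bar x\mathbf 1|^2=|x|^2-N\bar x^2\le\rho^2|x|^2$ and $\frac12|\xi-\zeta|^2\le\rho^2(|\xi|^2+|\zeta|^2)$. Hence
\begin{equation}\label{eq:P}
|Pv|\le\rho|v|\quad\text{for all }v\ge0 .
\end{equation}
Let $C:=\rho^{-1}P(M)$. Lemma \ref{lem:M} i) and \eqref{eq:P} give $C\subset\B$ and $D(C)\le\sqrt2/\rho=1/j_l$. The first $N$ coordinate vectors belong to $M$, and $\rho^{-1}P$ maps them to $t_0,\dots,t_l$. We define
\[
X_l(r):=\overline{\conv}\bigl((C\cap S_l(r))\cup r\B\bigr).
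\]
The two inclusions hold. The diameter is at most $1/j_l$, because a point of $\B$ and a point of $r\B$ have distance at most $1+r\le1/j_l$.

\emph{Step 2: Long chords.} Let $\omega:=\rho\min\{1+r,s_lr\}\le\sqrt2$, and let $z\in E$ be a unit vector. After a change of sign we have $p:=|z_+|\ge q:=|z_-|$. With $\alpha:=\min\{\omega,1/p\}$, the points $v:=\alpha z_+$ and $v':=v-\omega z$ belong to $M$ by Lemma \ref{lem:M} ii). Their images under $\rho^{-1}P$ differ by $(\omega/\rho)z$. The bound on the width follows once we show that both images lie in $S_l(r)$. By \eqref{eq:coord}, this means that $(Pv)_i$ and $(Pv')_i$ are at least $-r\rho^2$ for $0\le i\le l$.

Let $L$ be the sum of the positive numbers among $z_0,\dots,z_l$. The negative ones have sum $-L$. For $0\le i\le l$,
\[
(Pv)_i\ge-\frac{\alpha L}N,\qquad (Pv')_i=(Pv)_i-\omega z_i\ge-(\omega-\alpha)p-\frac{\alpha L}N .
\]
It therefore suffices to prove
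\begin{equation}\label{eq:goal}
(\omega-\alpha)p+\frac{\alpha L}N\le r\rho^2 .
\end{equation}

\emph{Step 3: Proof of \eqref{eq:goal}.} If $L>0$ and exactly $k$ of $z_0,\dots,z_l$ are positive, then $1\le k\le l$ and $L^2/k+L^2/(N-k)\le1$. Also, at most $l$ of these entries are negative. Thus
\[
L\le\sqrt{\frac{\lfloor N^2/4\rfloor}N}=\frac{N\rho}{s_l}\qquad\text{and}\qquad L\le\sqrt l\,q ,
\]
and both bounds are trivial for $L=0$. If $\alpha=\omega$, the first bound and $\omega\le\rho s_lr$ give \eqref{eq:goal}.

Now let $\alpha=1/p<\omega$. By the second bound, the left side of \eqref{eq:goal} is at most $\psi(p)$, where
\[
\psi(\tau):=\omega\tau-1+\frac{\sqrt l\,\sqrt{1-\tau^2}}{N\tau}.
\]
By \eqref{eq:P} we have $p^2=\ip z{Pz_+}\le\rho p$, so $1/\sqrt2\le p\le\rho$. For $\tau\in[p,\rho]$ it follows that $\tau\sqrt{1-\tau^2}\ge\rho\sqrt{1-\rho^2}=\sqrt l/N$, and therefore
\[
\psi'(\tau)=\omega-\frac{\sqrt l}{N\tau^2\sqrt{1-\tau^2}}\ge\omega-\frac1\tau>0 .
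\]
Since $\omega\le\rho(1+r)$, we conclude that $\psi(p)\le\psi(\rho)=\omega\rho-\rho^2\le r\rho^2$.

\emph{Step 4: The case $r>r_0$.} We have $s_l(1-j_l)\ge1$. For $l\le2$ this is checked directly, and for $l\ge3$ it follows from $2\sqrt3(1-1/\sqrt2)>1$. Equivalently, $s_lr_0\ge1+r_0$. So $X_l(r_0)$ has diameter $1+r_0$ and width at least $1+r_0$. Write $r=(1-\lambda)r_0+\lambda$ and put $X_l(r):=(1-\lambda)X_l(r_0)+\lambda\B$. This body has diameter $1+r$ and width at least $1+r$. The inclusions hold because $T_l\subset\B\subset S_l(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yam}]
By the inclusions, $X_n(r)$ has inradius $r$ and circumradius $1$. Its width is at most $\min\{1+r,s_nr\}$ by \eqref{eq:lin} and \eqref{eq:st}, so equality holds.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

The following lemma lets us prescribe the width and the diameter independently while the inradius and circumradius stay fixed. It holds in $\R^n$ and in $\ell_2$.

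\begin{lemma}\label{lem:fill}
Let $0\le2r\le w$, and let $S\supset r\B$ be a closed convex set with inradius $r$. Suppose that $A,X,Y\subset S\cap\B$ and a unit vector $e$ satisfy the following.
\begin{enumerate}[a)]
\item $R(A)=1$, and $X$ is a convex set containing $A\cup r\B$.
\item $w(X)\ge w$, and $|\ip xe|\le w/2$ for all $x\in A\cup Y$.
\item $D(X)\le D\le D(A\cup Y)$.
\end{enumerate}
Then $(r,w,D,1)$ is realized.
\end{lemma}

\begin{proof}
For $\lambda,\tau\in[0,1]$ let
\[
K(\lambda,\tau):=\overline{\conv}\,(A\cup r\B\cup\lambda X\cup\tau Y).
\]
Each of these sets lies between $A\cup r\B$ and $S\cap\B$, so it has inradius $r$ and circumradius $1$. The family is continuous in the Hausdorff metric, and hence so are its width and diameter.

By b), $w(K(0,\tau))\le w\le w(K(1,\tau))$. By a), $K(\lambda,0)$ lies in the closure of $X$, so c) gives $D(K(\lambda,0))\le D\le D(K(\lambda,1))$. Now apply Proposition \ref{prop:PM}.
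\end{proof}

In the proofs below we scale to $R=1$ unless stated otherwise. Then $2r\le r+R$ gives $r\le1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:lin} and $r\ge\sigma_n$. By \eqref{eq:const} we have $r\ge1/n$ and $w\le1+r\le(1+\sqrt n)r\le s_nr$. Take $e$ and $y$ from Lemma \ref{lem:dir} with $l=n$. Then $\pm y\in S_n(r)$, and $|\ip xe|\le\sigma_n\le w/2$ for all $x\in T_n\cup\{\pm y\}$. By Proposition \ref{prop:X}, Lemma \ref{lem:fill} applies to
\[
S=S_n(r),\qquad A=T_n,\qquad X=X_n(r),\qquad Y=\{\pm y\}.
\]

Now let $n$ be odd and $0\le r<1/\sqrt n$. The quadruple $(r,2r,1/j_n,1)$ is $n$-admissible, because $1+1/\sqrt n\le\sqrt{2+2/n}$. By the equality case of Jung's inequality \cite{BF,Jung}, a body realizing it would contain a regular $n$-simplex of circumradius $1$. That simplex has width $s_n/n=2/\sqrt n>2r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regions}]
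In i) and ii) we apply Lemma \ref{lem:fill} with $S=S_l(r)$, $A=T_l$, and $X=X_l(r)$ for a suitable $l$. By Proposition \ref{prop:X}, this requires $r\ge1/l$, $D\ge1/j_l$, and $w\le s_lr$, together with a choice of $Y$ and $e$.

i) By \eqref{eq:const}, $r\ge2\sigma_{n-1}/s_{n-1}\ge1/(n-1)$. If $D\ge1/j_{n-1}$, take $l=n-1$, take $Y=\{\pm y\}$ with a unit vector $y\in H^\perp$, and take $e\in H$ from Lemma \ref{lem:dir}.

If $D<1/j_{n-1}$, take $l=n$ and $Y=\{y'\}$, with $e$ and $y'$ from Lemma \ref{lem:dir} ii). Then $y'\in S_n(r)$ and $D(T_n\cup Y)\ge1/j_{n-1}>D$. The slab condition in b) holds since $\sigma_n\le\sigma_{n-1}\le w/2$.

ii) Take $l=n-2$ and $Y=\{\pm y\}$, where $y,e$ is an orthonormal basis of $H^\perp$.

iii) Let $S=S_l(r)$, and let $A$ be a regular $k$-simplex inscribed in the unit ball of $H^\perp$. Let $Y=\{\pm y\}$ with a unit vector $y\in H^\perp$, and let $e$ be any unit vector in $H$. If $r=0$, then $w=0$ and we take $X=A$.

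Otherwise put $\delta:=w-r\le1$. From $2r\le w\le s_lr\le(l+1)r$ we get $r/\delta\in[\frac1l,1]$. The body $X':=\delta X_l(r/\delta)$ satisfies $r\B\subset X'\subset S\cap\delta\B$ and $w(X')\ge w$. Take $X:=\conv(A\cup X')$. Then $D(X)\le\max\{1/j_k,1+\delta\}\le D$ by assumption, and Lemma \ref{lem:fill} applies.

It remains to estimate the volume. An admissible quadruple not covered by ii) satisfies one of
\[
r<\frac1{n-2},\qquad \frac1{j_n}\le D<\frac1{j_{n-2}},\qquad \frac w{s_n}\le r<\frac w{s_{n-2}} .
\]
In the first case $w\le s_nr=O(n^{-1/2})$, so this part has volume $O(n^{-3/2})$. In the second case $D$ lies in an interval of length $O(n^{-2})$. In the third case, for each $w\le2$, the inradius lies in an interval of length $O(n^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
In $\ell_2$ we define $r$ as a supremum, and $R$ and $w$ as infima. Jung's inequality $\sqrt2R\le D$ in Hilbert space is due to Routledge \cite{Routledge}. If $K\subset\varrho\B$, then $h_K\ge w-\varrho$ on unit vectors, which gives $w\le r+R$. If $\varrho\B\subset K$, then $K\subset(D-\varrho)\B$, which gives $r+R\le D$. The other inequalities are trivial.

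For the converse let $b_1,b_2,\dots$ be the standard basis, and put
\[
S:=\{x:x_i\ge-r\text{ for all }i\ge3\},\quad A:=\{b_i:i\ge3\},\quad Y:=\{\pm b_1\},\quad e:=b_2 .
\]
Since the coordinates of every point tend to $0$, we have $r(S)=r$ and $R(A)=1$.

For $r\le\sqrt2-1$ let $X:=\conv((M\cap S)\cup r\B)$. By Lemma \ref{lem:M} i), $X\subset\B$ and $D(X)\le\sqrt2$. For $\omega=1+r$, all coordinates of the two points in Lemma \ref{lem:M} ii) are at least $-(\omega-\alpha)p\ge-r$. Hence $w(X)\ge1+r$. For larger $r$, take the Minkowski combination with $\B$ as in Step 4 above. In both cases Lemma \ref{lem:fill} applies.
\end{proof}

We now turn to the new inequality. Its proof combines a second moment estimate with the usual averaging argument for large signed sums of vectors.

\begin{proof}[Proof of Theorem \ref{thm:newineq}]
Put $\beta:=D^2/2-1$. Jung's inequality gives $\beta\ge1/n$, so the radicand is positive. If $r=0$, then $w=0$ and there is nothing to prove. So let $r>0$ and $K\subset\B$, and take $a_j,\mu_j,u_i,\lambda_i$ from Proposition \ref{prop:opt}. Define
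\[
Q:=\sum\mu_ja_ja_j^\top,\qquad\text{so that }\tr Q=1 .
\]

The products $t=\ip{a_j}{a_k}$ lie in $[-\beta,1]$ and have mean $0$ with respect to the weights $\mu_j\mu_k$. Averaging $(1-t)(t+\beta)\ge0$ yields $\tr Q^2\le\beta$.

Let $F$ be spanned by the eigenvectors of $Q$ with eigenvalue below $\theta/n$, and let $m:=\dim F$. The other $n-m$ eigenvalues have sum at least $1-\theta$. By the Cauchy--Schwarz inequality, $(1-\theta)^2\le(n-m)\beta$, that is,
\begin{equation}\label{eq:m}
m\le n-(1-\theta)^2/\beta .
\end{equation}

For a unit vector $u$, the numbers $t=\ip{a_j}u$ lie in $[-1,h_K(u)]$ and have mean $0$. Averaging $(h_K(u)-t)(t+1)\ge0$ yields $u^\top Qu\le h_K(u)$. If $\Pi$ denotes the orthogonal projection onto $F$, then
\[
\frac\theta n\sum\lambda_i|u_i-\Pi u_i|^2\le\sum\lambda_iu_i^\top Qu_i\le r .
\]
Consequently,
\begin{equation}\label{eq:proj}
\sum\lambda_i|\Pi u_i|\ge\sum\lambda_i|\Pi u_i|^2\ge1-\frac{nr}\theta .
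\end{equation}

Given $x\in\R^n$, let $I:=\{i:\ip{u_i}x\ge0\}$ and $v:=\sum_{i\in I}\lambda_iu_i=-\sum_{i\notin I}\lambda_iu_i$. Then
\[
w|v|\le h_K(v)+h_K(-v)\le\sum\lambda_ih_K(u_i)=r ,
\]
and therefore $w\sum\lambda_i|\ip{u_i}x|=2w\ip vx\le2r|x|$. Taking expectations for a standard Gaussian vector $x$ in $F$, we obtain
\[
w\sqrt{2/\pi}\,\sum\lambda_i|\Pi u_i|\le2r\sqrt m .
\]
Together with \eqref{eq:m} and \eqref{eq:proj}, this is the claim.
\end{proof}

The proof of the following elementary lemma is given in the Appendix.

\begin{lemma}\label{lem:shift}
Let $n\ge4$, let $(r,w,D,1)$ be $n$-admissible, and let $\varepsilon=1/(n-3)$. Then \eqref{eq:par} is $(n-2)$-admissible.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
For $\varepsilon=1/(n-3)$ we have $1+\varepsilon=(n-2)\varepsilon\le(n-2)(r+\varepsilon)$. By Lemma \ref{lem:shift} and Theorem \ref{thm:regions} ii), the quadruple \eqref{eq:par} is realized. For larger $\varepsilon$ we add a ball to the realizing body.

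For the second claim take the $n$-admissible quadruple
\[
r=\frac1{50n},\qquad w=s_nr,\qquad D=\frac1{j_n},\qquad R=1 .
\]
Let $0\le\varepsilon\le1/(200n)$, and suppose that \eqref{eq:par} consists of the radii $r',w',D',R'$ of a body. Then
\[
\frac{nr'}{R'}\le\frac1{40},\qquad \frac{w'}{r'}\ge\frac{s_nr}{r+\varepsilon}\ge1.6\sqrt n .
\]
Since $D'/R'\le D+\varepsilon$ and $D\le\sqrt3$, we also have
\[
\frac{D'^2}{2R'^2}-1\le\frac1n+2\varepsilon\le\frac{1.01}n .
\]
Theorem \ref{thm:newineq} with $\theta=1/10$ now gives
\[
1.2\le\sqrt{2\pi(1-0.81/1.01)}<1.13,
\]
which is absurd.
\end{proof}

Finally, the same bodies settle the triples $(r,w,R)$ and $(r,w,D)$ in all dimensions $n\ge3$, except for the window $s_{n-1}<w/r\le s_n$. This window has length $O(n^{-1/2})$.

\begin{corollary}
Let $n\ge3$ and $0<2r\le w\le s_{n-1}r$. A convex body in $\R^n$ with inradius $r$ and width $w$ can have
\begin{enumerate}[i)]
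\item circumradius $R$ if and only if $w\le r+R$,
\item diameter $D$ if and only if $w\le D$ and $w\le r+j_nD$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are necessary by \eqref{eq:lin}. For sufficiency, scale so that $w-r=1$. Then $r\in[\frac1{n-1},1]$ by \eqref{eq:const}, and we have to attain all $R\ge1$ and all $D\ge\max\{1/j_n,1+r\}$.

Let $l\in\{n-1,n\}$. Consider a body $K$ with $X_l(r)\subset K\subset S_l(r)$ and $\ip x{t_0}\le1$ for all $x\in K$. It has inradius $r$. Its width is exactly $1+r$, by Proposition \ref{prop:X} and the width in direction $t_0$.

For $l=n-1$ and a unit vector $y\in H^\perp$, the bodies $\conv(X_l(r)\cup\{\pm\tau y\})$, $\tau\ge0$, are of this form. By continuity they attain all $R\ge1$ and all $D\ge\max\{1/j_{n-1},1+r\}$. The remaining diameters are attained by $\conv(X_n(r)\cup\{\tau y'\})$, $\tau\in[0,1]$, with $y'$ from Lemma \ref{lem:dir} ii).
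\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Put $m:=n-2\ge2$. The chain $0\le2r\le w\le r+R\le D\le2R$ is preserved by \eqref{eq:par}, so two inequalities remain.

After multiplication by $n-3$, Jung's inequality $1+\varepsilon\le j_m(D+2\varepsilon)$ reads
\[
(n-3)D+2\ge\sqrt{2(n-1)(n-2)} .
\]
We have $D\ge\sqrt{2(1+1/n)}\ge\sqrt2\bigl(1+\frac1{2n+1}\bigr)$ and $\frac{n-3}{2n+1}\ge\frac19$. Hence the left side is at least
\[
\sqrt2\Bigl(n-3+\frac19+\sqrt2\Bigr)\ge\sqrt2\Bigl(n-\frac32\Bigr)\ge\sqrt{2(n-1)(n-2)} .
\]

Steinhagen's inequality $w+2\varepsilon\le s_m(r+\varepsilon)$ reads $w-s_mr\le(s_m-2)\varepsilon$. From $w\le\min\{s_nr,1+r\}$ we get
\[
w-s_mr\le\frac{s_n-s_m}{s_n-1}.
\]
The number $s_k^2$ equals $4k$ for odd $k$ and $4k+\frac4{k+2}$ for even $k$. Thus $s_n^2-s_m^2\le8$, and so $s_n-s_m\le4/s_m$. Since $s_m\ge3$ and $s_n\ge4$, we also have $(s_m-2)(s_n-1)\ge s_m$. Therefore
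\[
w-s_mr\le\frac4{s_m(s_n-1)}\le\frac{4(s_m-2)}{s_m^2}\le\frac{s_m-2}{n-2}\le(s_m-2)\varepsilon .\qedhere
\]
\end{proof}

\end{document}
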